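\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[An elementary proof of the Batyrev--Juny conjecture]{An elementary proof of the Batyrev--Juny conjecture \\ on Gorenstein polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Gorenstein polytope of dimension $d$ and degree $s$ is a lattice pyramid whenever $d \ge 3s$. This was conjectured by Batyrev and Juny and proved by Nill. We give a one-page proof, which consists in adding up the vertices of two simplices of a triangulation. It needs only the definitions and the fact that polytopes can be triangulated. The same two simplices also yield the known classification in the extremal case $d=3s-1$.
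\end{abstract}

\maketitle

\section{Notation and basic facts}
\label{sec:notation}

Everything in this section is standard.

\subsection{Lattice polytopes and their cones}

A {\em lattice polytope} is a polytope whose vertices have integer coordinates. {\em Isomorphisms} of lattice polytopes are induced by affine lattice isomorphisms. We place a $d$-dimensional lattice polytope $P$ in the hyperplane $\{h=1\}$ of $\R^{d+1}$, where the {\em height} $h$ is a primitive integral linear functional, such as the last coordinate. For a polytope $S \subseteq P$ we write $C_S := \R_{\ge 0}\, S$ for the cone over $S$. Every non-zero point of $C_P$ has positive height.

\subsection{Lattice distance and lattice pyramids}

Let $d \ge 1$. For a facet $F$ of $P$, let $u_F$ be the primitive integral linear functional on $\R^{d+1}$ that vanishes on $F$ and is nonnegative on $P$. Then
\begin{equation}
C_P = \{x \in \R^{d+1} \,:\, u_F(x) \ge 0 \text{ for all facets } F \text{ of } P\}.
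\label{eq:cone}
\end{equation}
Since $C_P$ contains no line, a point $x \in \R^{d+1}$ is determined by the numbers $u_F(x)$. For $k \in \Z_{\ge 1}$ and $x \in kP$, the number $u_F(x)$ is the {\em lattice distance} between $x$ and the facet $kF$ of $kP$.

We call $P$ a {\em lattice pyramid} if $P = \conv(F \cup \{v\})$ for a facet $F$ and a vertex $v$ with $u_F(v)=1$. This agrees with the usual definition in coordinates, because $u_F(v)=1$ means that $\Z^{d+1} = (\Z^{d+1} \cap \lin(F)) \oplus \Z v$. As in \cite{Nil24}, a single lattice point also counts as a lattice pyramid.

\subsection{Gorenstein polytopes and their degree}

The polytope $P$ is {\em Gorenstein} of {\em codegree} $r \in \Z_{\ge 1}$ if $rP$ is reflexive, that is, if $rP$ contains a lattice point $m$ at lattice distance one from all its facets. In our notation,
\begin{equation}
h(m) = r \qquad\text{and}\qquad u_F(m) = 1 \ \text{ for all facets } F \text{ of } P.
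\label{eq:m}
\end{equation}
The {\em degree} of $P$ is then $s := d+1-r$. See \cite{BN08} for background.

\subsection{Triangulations}

Every $d$-dimensional polytope $P$ has a {\em triangulation} without new vertices, see for instance \cite{DRS10}. This is a finite set of $d$-simplices, spanned by vertices of $P$, such that their union is $P$ and any two of them intersect in a common, possibly empty, face.

\section{The main results}

\subsection{The Batyrev--Juny conjecture}

Batyrev and Juny classified the Gorenstein polytopes of degree two, and on this evidence they conjectured the following statement \cite[Conjecture~0.1]{BJ10}. It was proved by Nill \cite{Nil24}.

\begin{thm}[Nill]
Every $d$-dimensional Gorenstein polytope of degree $s$ with $d \ge 3s$ is a lattice pyramid.
\label{thm:main}
\end{thm}

We know of two earlier proofs. The one in \cite{Nil24} starts from the Cayley decomposition of Haase, Nill and Payne \cite[Theorem~3.1]{HNP09}, which rests on the duality of Gorenstein polytopes and on Ehrhart theory. It then combines a characterization of Gorenstein Cayley polytopes with splitting results for nef-partitions \cite{BN08}, the nonnegativity of the mixed degree \cite{Nil20}, and a reduction to the irreducible Gorenstein polytopes of \cite{NS13}. The second proof is due to Knupfer and Nill \cite{KN26}. From essentially the same ingredients they obtain a decomposition theorem, which shows that a Gorenstein polytope with $d > 2s$ is a free join, and they deduce Theorem~\ref{thm:main} from it.

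The proof in Section~\ref{sec:proofs} uses none of these tools and no induction. It goes straight to Theorem~\ref{thm:main}, and we do not reprove the stronger decomposition theorem of \cite{KN26}. We triangulate $P$ and take the two simplices that a generic line through $m/r$ enters on either side of this point. Unless $P$ is a lattice pyramid, every $u_F$ is at least $3$ on the sum of their $2d+2$ vertices. Comparing this sum with $3m$ gives $2d+2 \ge 3r$, which is the inequality $d \le 3s-1$.

Two ideas are borrowed. Haase, Nill and Payne already choose a lattice simplex whose cone contains an interior lattice point of minimal height, and they compare this height with that of sums of vertices \cite[Sections~2 and~3]{HNP09}. Taking two simplices in opposite generic directions is familiar from the standard proof of Steinitz's theorem \cite{Ste16}, which says that an interior point of the convex hull of a set in $\R^d$ is interior to the convex hull of at most $2d$ of its elements. The step that appears to be new is Lemma~\ref{lem:three}.

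\subsection{The extremal case}

The bound in Theorem~\ref{thm:main} cannot be lowered, as the following known example shows \cite{BJ10,Nil24}.

\begin{ex}
The cone
\[K := \{(a,a',b) \in \R^3 \,:\, a \ge 0,\ a' \ge 0,\ a+b \ge 0,\ a'+b \ge 0\}\]
is generated by $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ and $(1,1,-1)$. These points are the vertices of a unit lattice square in the plane $a+a'+b=1$. For $s \ge 1$, let $h$ be the sum of the coordinates on $\R^{3s}$, and put $Q_s := K^s \cap \{h=1\}$. This lattice polytope is the {\em free join of $s$ unit squares}. The point $m = (1,1,0,\ldots,1,1,0)$ satisfies \eqref{eq:m} with $r=2s$, so $Q_s$ is Gorenstein of dimension $3s-1$ and degree $s$. It is not a pyramid, since each of its vertices lies outside two facets.
\label{ex:squares}
\end{ex}

Batyrev and Juny conjectured that there are no further examples of this dimension and degree. This was first proved in Knupfer's master's thesis, see \cite[Corollary~1.3]{KN26}.

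\begin{thm}[Knupfer]
A Gorenstein polytope of degree $s \ge 1$ and dimension $3s-1$ is either a lattice pyramid or isomorphic to $Q_s$.
\label{thm:extremal}
\end{thm}

We recover this result at the end of Section~\ref{sec:proofs} by inspecting the case of equality.

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:extremal}}
\label{sec:proofs}

The case $d=0$ of Theorem~\ref{thm:main} holds by convention. So let $P$ be a Gorenstein polytope of dimension $d \ge 1$, codegree $r$ and degree $s$, and let $m$ be as in \eqref{eq:m}. We begin with a standard criterion.

\begin{lem}
If a vertex $v$ of $P$ lies in all facets except $F$, and $u_F(v)=1$, then $P$ is a lattice pyramid.
\label{lem:pyramid}
\end{lem}

\begin{proof}
Let $x \in P$. Subtracting $u_F(x)\,v$ from $x$ makes the value of $u_F$ zero and does not change the value of $u_G$ for any facet $G \neq F$. By \eqref{eq:cone}, $x - u_F(x)\,v \in C_F$. Hence $P = \conv(F \cup \{v\})$.
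\end{proof}

Next we choose the two simplices. Fix a triangulation of $P$ without new vertices. The cones $C_S$ over its $d$-simplices $S$ cover $C_P$, and their facets span finitely many hyperplanes. Pick a vector $z \in \R^{d+1}$ outside all these hyperplanes. For small $\varepsilon > 0$, the two points
\[m^+ := m + \varepsilon z \qquad\text{and}\qquad m^- := m - \varepsilon z\]
lie in $C_P$, on none of the hyperplanes, and in none of those closed cones $C_S$ that do not contain $m$. Let $S^+$ and $S^-$ be $d$-simplices of the triangulation, possibly equal, with $m^\pm \in C_{S^\pm}$. They have two properties.
\begin{enumerate}
\item[(a)] The point $m^\pm$ is a linear combination of the $d+1$ vertices of $S^\pm$ with all coefficients positive.
\item[(b)] Every facet of $P$ misses some common vertex of $S^+$ and $S^-$.
\end{enumerate}
Indeed, (a) holds because $m^\pm$ lies on no facet of $C_{S^\pm}$, and (b) holds because the common face $S^+ \cap S^-$ contains the interior point $m/r$ of $P$.

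Let $w^\pm$ be the sum of the vertices of $S^\pm$. By (b), $u_F(w^+)$ and $u_F(w^-)$ are positive integers for every facet $F$.

\begin{lem}
If $P$ is not a lattice pyramid, then $u_F(w^+) + u_F(w^-) \ge 3$ for every facet $F$ of $P$.
\label{lem:three}
\end{lem}

\begin{proof}
Otherwise, $u_F(w^+) = u_F(w^-) = 1$ for some facet $F$. By (b), the two simplices have a common vertex $v \notin F$. Since $u_F$ takes nonnegative integer values on the vertices of $P$, we get $u_F(v)=1$, and all other vertices of $S^+$ and of $S^-$ lie in $F$.

Let $G \neq F$ be another facet, and write $m^\pm$ as in (a). Applying $u_F$ shows that the coefficient of $v$ is $u_F(m^\pm)$. The other $d$ vertices of $S^\pm$ span the hyperplane $\lin(F)$, so $u_G$ is positive on at least one of them. As their coefficients are positive,
\[u_G(m^+) > u_F(m^+)\, u_G(v) \qquad\text{and}\qquad u_G(m^-) > u_F(m^-)\, u_G(v).\]
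The average of these inequalities is $u_G(m) > u_F(m)\, u_G(v)$, which by \eqref{eq:m} reads $1 > u_G(v)$. Hence $u_G(v)=0$. So $v$ lies in every facet except $F$, and $P$ is a lattice pyramid by Lemma~\ref{lem:pyramid}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $P$ is not a lattice pyramid. By Lemma~\ref{lem:three} and \eqref{eq:m}, every $u_F$ is nonnegative on $w^+ + w^- - 3m$. So this point lies in $C_P$ by \eqref{eq:cone}, and therefore
\begin{equation}
0 \,\le\, h(w^+ + w^- - 3m) \,=\, 2(d+1) - 3r \,=\, 3s-1-d.
\label{eq:height}
\end{equation}
Thus $d < 3s$.
\end{proof}

\begin{rem}
The argument never uses that $m$ is a lattice point or that $r$ is an integer. It therefore proves slightly more. If a lattice polytope of dimension $d \ge 1$ is not a lattice pyramid and contains a point $p$ at the same lattice distance $\delta>0$ from all facets, then $\delta \ge 3/(2d+2)$. To see this, take $m = p/\delta$ and $r = 1/\delta$.
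\end{rem}

It remains to treat the case of equality in \eqref{eq:height}.

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Let $d = 3s-1$, so that $r=2s$, and suppose that $P$ is not a lattice pyramid. By \eqref{eq:height}, the point $w^+ + w^- - 3m$ of $C_P$ has height zero, so $w^+ + w^- = 3m$. Hence, for every facet $F$, the pair $(u_F(w^+), u_F(w^-))$ is either $(1,2)$ or $(2,1)$. We call $F$ {\em positive} in the first case and {\em negative} in the second.

On the sum of the common vertices of $S^+$ and $S^-$, every $u_F$ is therefore at most $1$, and it is at least $1$ by (b). So this sum equals $m$. Comparing heights, we see that there are $2s$ common vertices $v_1, \ldots, v_{2s}$. Moreover, every facet misses exactly one of them and has lattice distance one from it. A positive facet that misses $v_i$ contains the other $d$ vertices of $S^+$, so there is at most one such facet for each $i$. The same holds for negative facets, using $S^-$. On the other hand, at least two facets miss $v_i$, by Lemma~\ref{lem:pyramid}. Thus $v_i$ is missed by exactly one positive facet $F_i$ and exactly one negative facet $G_i$, and these $4s$ facets are all the facets of $P$.

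Let $x_1, \ldots, x_s$ be the remaining vertices of $S^+$, and let $a_1, \ldots, a_{2s}, b_1, \ldots, b_s$ be the coordinates on $\R^{d+1}$ with respect to the basis $v_1, \ldots, v_{2s}, x_1, \ldots, x_s$. Since $u_{F_i}(w^+)=1$ and $u_{G_i}(w^+)=2$, we have
\[u_{F_i} = a_i \qquad\text{and}\qquad u_{G_i} = a_i + b_{\varphi(i)}\]
for some map $\varphi \colon \{1, \ldots, 2s\} \to \{1, \ldots, s\}$. The facets that miss $x_j$ are the $G_i$ with $\varphi(i)=j$, and they have lattice distance one from $x_j$. By Lemma~\ref{lem:pyramid} again, every fibre of $\varphi$ has at least two elements, and hence exactly two.

In particular, all coordinates $a_i = u_{F_i}$ and $b_{\varphi(i)} = u_{G_i} - u_{F_i}$ are integral functionals, so our basis is a lattice basis. In these coordinates, suitably ordered, \eqref{eq:cone} says that $C_P = K^s$, with $K$ as in Example~\ref{ex:squares}. All basis vectors have height one, so $h$ is the sum of the coordinates. Hence $P \cong Q_s$.
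\end{proof}

\begin{thebibliography}{9}

\bibitem{BJ10}
V.~Batyrev and D.~Juny,
{\em Classification of Gorenstein toric Del Pezzo varieties in arbitrary dimension},
Mosc. Math. J. 10 (2010), 285--316.

\bibitem{BN08}
V.~Batyrev and B.~Nill,
{\em Combinatorial aspects of mirror symmetry},
Contemp. Math. 452, Amer. Math. Soc., 2008, 35--66.

\bibitem{DRS10}
J.~A. De~Loera, J.~Rambau and F.~Santos,
{\em Triangulations: Structures for Algorithms and Applications},
Springer, 2010.

\bibitem{HNP09}
C.~Haase, B.~Nill and S.~Payne,
{\em Cayley decompositions of lattice polytopes and upper bounds for $h^*$-polynomials},
J. Reine Angew. Math. 637 (2009), 207--216.

\bibitem{KN26}
J.~Knupfer and B.~Nill,
{\em Decomposing Gorenstein polytopes of large index},
preprint, 2026, arXiv:2609.18873.

\bibitem{Nil20}
B.~Nill,
{\em The mixed degree of families of lattice polytopes},
Ann. Comb. 24 (2020), 203--216.

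\bibitem{Nil24}
B.~Nill,
{\em Proof of a conjecture of Batyrev and Juny on Gorenstein polytopes},
Discrete Comput. Geom. (2024), arXiv:2203.04620.

\bibitem{NS13}
B.~Nill and J.~Schepers,
{\em Gorenstein polytopes and their stringy $E$-functions},
Math. Ann. 355 (2013), 457--480.

\bibitem{Ste16}
E.~Steinitz,
{\em Bedingt konvergente Reihen und konvexe Systeme (Schlu\ss)},
J. Reine Angew. Math. 146 (1916), 1--52.

\end{thebibliography}

\end{document}
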